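\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Stable detection of nonlinear corrosion:\\ a proof by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alessandrini and Sincich proved that a single electrostatic measurement
determines a nonlinear corrosion law, with logarithmic stability, on an
interval of controlled length. We give a short self-contained proof which
works with $H^1$ solutions throughout and uses no boundary regularity theory.
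\end{abstract}

\section{Introduction}

This paper concerns the recovery of the function $f$ in the problem
\begin{equation}\label{P}
\begin{cases}
\Delta u=0 & \text{in }\Om,\\
\partial_\nu u=g & \text{on }\G_2,\\
\partial_\nu u=f(u) & \text{on }\G_1,\\
u=0 & \text{on }\G_D=\partial\Om\setminus(\G_1\cup\G_2),
\end{cases}
\end{equation}
from the Cauchy data of one solution on $\G_2$. In the corrosion model of
Vogelius and Xu \cite{VX}, $u$ is the potential in a conductor $\Om$, which is
corroded along the hidden part $\G_1$ of its boundary and grounded along $\G_D$.

Alessandrini and Sincich \cite{AS} assume bounds on the energy of $u$, on the
Lipschitz constant of $f$ and on the H\"older norm of $g$, and that $|g|$
reaches a level $m>0$ well inside $\G_2$. They show that $u$ oscillates on
$\G_1$ by at least $\exp[-(m/c)^{-\gamma}]$. Their main theorem says that, on
an interval of comparable length, an error $\eps$ in the data changes $f$ by
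at most $C|\log\eps|^{-\vartheta}$.

Their proof is pointwise. Moser iteration and Schauder estimates give
$C^{1,\alpha}$ bounds near $\G_1$. The Payne--Trytten estimate, a regularized
distance, the three spheres inequality and interpolation then show that two
potentials $u_1,u_2$ with close data are close in $C^1$. Finally one constructs
a curve in $\G_1$ along which both potentials are monotone, and compares the
inverse functions.

Of these tools we keep only the three spheres inequality. It shows that
$u_1-u_2$ is small in $H^1(\Om)$, and two test functions do the rest. Put
$h=f_1-f_2$. The first test function is $h(u_1)$, and it shows that $h(u_1)$ is
small in $L^2(\G_1)$. The second is the difference between $u_1$ and its mirror
image in a surface parallel to $\G_1$. It shows that, in rising from the value
$0$ at the edge of $\G_1$, the potential cannot skip an interval of values.
Hence $h$ itself is small. We never need to know that the potentials are
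continuous, or even bounded. Both theorems of \cite{AS} follow, with $C$ and
$\vartheta$ independent of $m$.

The problem was taken up again in \cite{S1,AS2}, and Johansson \cite{Jo}
identifies nonlinear Robin terms locally by linearization. For a linear
boundary condition see \cite{ADR,S2}. The splitting of the difference of the
fluxes used in Section~4 is standard in that case. Our treatment of the Cauchy
problem follows the scheme of Alessandrini, Rondi, Rosset and Vessella
\cite{ARRV}, which is to extend across the boundary and then propagate
smallness. We prove what we need in full, obtaining the extension by Weyl's
orthogonal projection \cite{We}. Lemma~\ref{chain} is the familiar Harnack chain
property \cite{JK}, Lemma~\ref{decay} uses Widman's hole-filling device
\cite{Wi}, and Proposition~\ref{gap} is in the spirit of De Giorgi's
isoperimetric lemma \cite{DG}. What is new, to our knowledge, is the use of the
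two test functions in place of boundary regularity and local inversion.

\subsection{Plan of the paper}
Section~2 contains the hypotheses and the two theorems. In Section~3 we
estimate the Cauchy problem, study the values of a single potential on $\G_1$,
and prove Theorem~\ref{teo1}. Theorem~\ref{teo2} is deduced in Section~4.

\section{Main assumptions and results}

\subsection{Preliminaries}

\emph{A priori information on the domain.}
The set $\Om\subset\R^n$, $n\ge2$, is open and connected, has diameter at most
$D$, and is Lipschitz with constants $r_0,M$. Thus each $z\in\partial\Om$ is the
origin of a system of Cartesian coordinates $x=(x',x_n)$, the \emph{coordinates
at $z$}, in which
\[
\Om\cap B_{r_0}=\{x\in B_{r_0}: x_n>\varphi(x')\},
\]
where $\varphi:\R^{n-1}\to\R$ is $M$-Lipschitz and $\varphi(0)=0$.
The sets $\G_1,\G_2$ are disjoint and open in $\partial\Om$. The set $\G_1$
lies in a hypersurface $S_1$, within which it is locally one side of its edge
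$\partial\G_1$. Both $S_1$ and $\partial\G_1$ are of class $C^{1,\alpha}$,
$0<\alpha<1$, with constants $r_0,M$. (The analogous condition on $\G_2$ in
\cite{AS} is not needed.) We write
\begin{gather*}
\delta(x)=\dist(x,\partial\Om),\qquad \Om_s=\{x\in\Om:\delta(x)>s\},\\
\G_{2,2r_0}=\{x\in\G_2:\dist(x,\partial\Om\setminus\G_2)>2r_0\}.
\end{gather*}

The corroded part is understood to border on the grounded part:
\begin{equation}\label{J}
\text{there is }z_0\in\partial\G_1\text{ such that }
B_{r_0/2}(z_0)\cap\G_2=\emptyset .
\end{equation}
This is not listed among the hypotheses of \cite{AS}, but it is used there.
The proof of their Theorem~2.1 starts from the fact that $\G_1$ reaches $\G_D$,
and that of their Lemma~3.2 takes every ball of radius $r_0/2$ centered on
$\G_1$ to miss $\G_2$. Some such condition is necessary. Indeed, let $\Om$ be
the upper unit half ball, $\G_1$ its flat face and $\G_2$ its curved face. Then
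$u=1+x_n$ is a weak solution with $g=x_n$ for every $f$ with $f(1)=-1$, and both
theorems fail.

\medskip\noindent
\emph{A priori information on the boundary data.}
For some $m>0$,
\begin{equation}\label{g}
\|g\|_{C^{0,\alpha}(\G_2)}\le G,\qquad \|g\|_{L^\infty(\G_{2,2r_0})}\ge m .
\end{equation}

\noindent
\emph{A priori information on the nonlinear term and on the potential.}
We assume
\begin{equation}\label{f}
f(0)=0,\qquad |f(s)-f(t)|\le L|s-t|\quad(s,t\in\R),\qquad
\|\nabla u\|_{L^2(\Om)}\le E .
\end{equation}
Let $H^1_D$ consist of the functions in $H^1(\Om)$ with zero trace on $\G_D$.
A weak solution of \eqref{P} is a function $u\in H^1_D$ such that
\begin{equation}\label{weak}
\int_\Om\nabla u\cdot\nabla\zeta=\int_{\G_2}g\zeta+\int_{\G_1}f(u)\zeta
\qquad\text{for all }\zeta\in H^1_D .
\end{equation}
We denote by $R(u)$ the essential range of $u$ on $\G_1$, and by
$\osc_{\G_1}u$ the diameter of $R(u)$. For a continuous function this is the
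usual oscillation. Surface measure is denoted by $|\cdot|$.

The \emph{a priori data} are $n,r_0,M,\alpha,D,L,G,E$. The letter $C$ stands
for positive constants which depend on these alone, and so not on $m$.
We use the standard inequalities for $v\in H^1(\Om)$ (see \cite{Ad,Gr})
\begin{align}
\|v\|_{L^2(\partial\Om)}^2&\le C\|v\|_{L^2(\Om)}\|v\|_{H^1(\Om)},\label{T1}\\
\|v\|_{L^{2n/(n-1)}(\partial\Om)}&\le C\|v\|_{H^1(\Om)},\label{T2}\\
\|v\|_{L^2(\Om\setminus\Om_s)}&\le Cs^{1/2}\|v\|_{H^1(\Om)},\label{T3}
\end{align}
and Poincar\'e's inequality $\|v\|_{H^1(\Om)}\le C\|\nabla v\|_{L^2(\Om)}$ for
$v$ vanishing on a part of $\partial\Om$ of measure at least $1/C$ (see
\cite{BC} for the uniformity of the constant).

\subsection{Main theorems}
Set
\[
\eta(m)=\exp\big[-(m/c)^{-\gamma}\big].
\]
The constants $c>0$ and $\gamma>1$ are fixed in Proposition~\ref{large} and
depend only on the a priori data.

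\begin{theorem}[Lower bound for the oscillation]\label{teo1}
If $u$ is a weak solution of \eqref{P} and \eqref{g}, \eqref{f} hold, then
$\osc_{\G_1}u\ge\eta(m)$.
\end{theorem}

\begin{theorem}[Stability for the nonlinear term]\label{teo2}
For $i=1,2$, let $u_i$ be a weak solution of \eqref{P} with $f=f_i$ and
$g=g_i$, satisfying \eqref{f}. Let $g_1$ satisfy \eqref{g}, and suppose that
\[
\|u_1-u_2\|_{L^2(\G_2)}\le\eps,\qquad \|g_1-g_2\|_{L^2(\G_2)}\le\eps,
\qquad 0<\eps<1 .
\]
Then there is an open interval $V\subset[-E,E]$ of length $\frac34\eta(m)$ such
that
\[
\|f_1-f_2\|_{L^\infty(V)}\le C|\log\eps|^{-\vartheta},
\]
where $C$ and $\vartheta\in(0,1)$ depend only on the a priori data. Moreover
$V\subset R(u_1)\cap R(u_2)$ if $\eps<\eps_0$, where $\eps_0>0$ depends only on
the a priori data and on $m$.
\end{theorem}

\section{The lower bound for the oscillation}

We begin with two elementary facts about the domain. The first provides a chart
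in which $\G_1$ and $\G_D$ are adjacent faces of a box. Let
\[
K=\{y\in(-2,2)^n: y_1\ge0,\ y_n\ge0\},\qquad T=(0,1)^{n-1}.
\]

\begin{lemma}[A chart at the edge]\label{chart}
There is a map $\Phi$ from $K$ onto a relatively open subset of
$\overline\Om$, bi-Lipschitz with constant $C$, which sends the interior of $K$
into $\Om$, the face $\{y_1=0\}$ into $\G_D$, and the face $\{y_n=0<y_1\}$ into
$\G_1$. The set $\Sigma=\Phi(T\times\{0\})$ contains
$\partial\Om\cap B_{r_1}(z_1)$ for some $z_1\in\partial\Om$ and
$1/C\le r_1\le r_0$.
\end{lemma}

\begin{proof}
Use the coordinates at $z_0$ and write $x'=(x_1,x'')$. Near $z_0$ the set $\G_1$
lies on the graph of $\varphi$, so the tangent plane to $S_1$ at $z_0$ has slope
at most $M$. By the inverse function theorem, $x\mapsto x'$ is a $C^{1,\alpha}$
chart for $S_1$ near $z_0$, with bounds given by the a priori data. Hence,
after an orthogonal change of $x'$, there are $\rho\in[1/C,r_0/2]$ and a
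$C$-Lipschitz function $\psi$ with $\psi(0)=0$ such that a point of
$\partial\Om\cap B_\rho$ lies in $\G_1$ exactly when $x_1>\psi(x'')$. (If
$n=2$, then $\psi=0$.) By \eqref{J} the other points lie in $\G_D$. Define
$x=\Phi(y)$ by
\[
x''=\kappa y'',\qquad x_1=\psi(x'')+\kappa(y_1-y_n),\qquad
x_n=\varphi(x')+\kappa\min\{y_1,y_n\}.
\]
The map $(y_1,y_n)\mapsto(y_1-y_n,\min\{y_1,y_n\})$ is a piecewise linear
bijection of a closed quadrant onto a closed half plane. So $\Phi$ is a
bi-Lipschitz map of $\{y_1,y_n\ge0\}$ onto $\{x_n\ge\varphi(x')\}$. Choose
$\kappa=1/C$ so that $\Phi(K)\subset B_\rho$, and take
$z_1=\Phi(\frac12,\dots,\frac12,0)$.
\end{proof}

In particular $|\G_D|\ge1/C$. By Poincar\'e's inequality and \eqref{T1}, every
solution satisfying \eqref{f} has
\begin{equation}\label{bound}
\|u\|_{H^1(\Om)}+\|f(u)\|_{L^2(\G_1)}\le C .
\end{equation}

\begin{lemma}[Harnack chains]\label{chain}
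Call a move from $x\in\Om$ to $y$ a \emph{step} if $|y-x|\le\delta(x)/5$. For
$0<s\le1/2$, one can go from any $x\in\Om_s$ to any $y\in\Om_s$ in at most
$C|\log s|$ steps.
\end{lemma}

\begin{proof}
Put $b=1/(M+4)$ and $\rho=br_0/10$, and suppose first that $|x-y|\le\rho$. If
$\delta(x)\ge5\rho$, one step suffices. Otherwise use the coordinates at a
boundary point nearest to $x$. Since $\varphi$ is $M$-Lipschitz,
\begin{equation}\label{up}
\delta(x+te_n)\ge b\,(\delta(x)+t)\qquad(0\le t\le r_0/2),
\end{equation}
and likewise for $y$. So one can move along the vertical segments of length
$r_0/2$ above $x$ and $y$ by steps which multiply $s+t$ by $1\pm b/5$. Go up
the first segment, cross to the second in one step, and go down. This takes at
most $C|\log s|$ steps.

By \eqref{up}, every point of $\Om$ is within $\rho/4$ of $\Om_{s_0}$, where
$s_0=b\rho/5$. A maximal $\rho/4$-separated subset of $\Om_{s_0}$ has at most
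$C$ points, and the open balls of radius $\rho/2$ about them cover $\Om$. As
$\Om$ is connected, any $x$ and $y$ can be linked through at most $C$ of these
points, with consecutive distances at most $\rho$. Apply the first case to each
link, with $\min\{s,s_0\}$ in place of $s$.
\end{proof}

\begin{proposition}[Stability for a Cauchy problem]\label{cauchy}
Let $v\in H^1_D$ and $k\in L^2(\G_1\cup\G_2)$ satisfy
\begin{equation}\label{vk}
\int_\Om\nabla v\cdot\nabla\zeta=\int_{\G_1\cup\G_2}k\zeta
\qquad\text{for all }\zeta\in H^1_D .
\end{equation}
Let $z\in\partial\Om$ be such that
$\G=\partial\Om\cap B_{r_1}(z)\subset\G_1\cup\G_2$. If
\[
\|v\|_{H^1(\Om)}+\|k\|_{L^2(\G_1\cup\G_2)}\le1,\qquad
\|v\|_{L^2(\G)}+\|k\|_{L^2(\G)}\le\eps<1,
\]
then $\|v\|_{H^1(\Om)}\le C|\log\eps|^{-\theta}$, where $\theta\in(0,1)$
depends only on the a priori data.
\end{proposition}

\begin{proof}
Extend $v$ by zero to $\Om'=\Om\cup B_{r_1}(z)$. For $\zeta\in C_c^\infty(\Om')$,
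Green's formula, \eqref{vk} and \eqref{T1} give
\[
\Big|\int_{\Om'}v\,\Delta\zeta\Big|
=\Big|\int_\G(v\,\partial_\nu\zeta-k\zeta)\Big|
\le C\eps\|\zeta\|_{H^2(\Om')}\le C\eps\|\Delta\zeta\|_{L^2(\Om')}.
\]
So the orthogonal projection of $v$ onto the closure of
$\Delta C_c^\infty(\Om')$ in $L^2(\Om')$ has norm at most $C\eps$. The
complementary component $U$ is harmonic in $\Om'$, by Weyl's lemma, and
\begin{equation}\label{U}
\|U-v\|_{L^2(\Om')}\le C\eps,\qquad \|U\|_{L^2(\Om')}\le1 .
\end{equation}

Let $d(x)=\dist(x,\partial\Om')$ and $N(x)=\|U\|_{L^2(B_{d(x)/4}(x))}$.
Expansion in harmonic polynomials gives
$\|U\|^2_{L^2(B_t(x))}=\sum_j a_jt^{2j+n}$ for $t\le d(x)$, with $a_j\ge0$. The
Cauchy--Schwarz inequality then yields the three spheres inequality
\[
\|U\|_{L^2(B_{d(x)/2}(x))}^2\le N(x)\,\|U\|_{L^2(B_{d(x)}(x))}\le N(x).
\]
If $|y-x|\le d(x)/5$, then $B_{d(y)/4}(y)\subset B_{d(x)/2}(x)$, and so
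\begin{equation}\label{step}
N(y)\le N(x)^{1/2}.
\end{equation}

In the coordinates at $z$, let $\ell=r_1/(M+2)$ and $x^\pm=\pm(r_1-\ell)e_n$.
Then $B_\ell(x^+)\subset\Om$, $B_\ell(x^-)\subset\Om'\setminus\Om$ and
$d(x^-)=\ell$. Hence $N(x^-)\le C\eps$ by \eqref{U}. We have $d\ge\ell$ on the
segment from $x^-$ to $x^+$, and $d\ge\delta$ in $\Om$. By Lemma~\ref{chain},
any $x\in\Om_s$, $s\le1/2$, is therefore reached from $x^-$ by
$j\le C|\log s|$ applications of \eqref{step}. Thus
$N(x)\le(C\eps)^{2^{-j}}\le C\eps^{s^p}$, where $p\ge1$ depends only on the a
priori data. By the mean value property, $|U|\le Cs^{-n/2}\eps^{s^p}$ in
$\Om_s$. Together with \eqref{U} and \eqref{T3}, this gives
\[
\|v\|_{L^2(\Om)}\le C\big(\eps+s^{-n/2}\eps^{s^p}+s^{1/2}\big).
\]
Choose $s=|\log\eps|^{-1/(2p)}$. If this exceeds $1/2$ the proposition is
trivial. Otherwise $\eps\le\eps^{s^p}=\exp(-s^{-p})$, so that
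$\|v\|_{L^2(\Om)}\le Cs^{1/2}$. Finally, \eqref{vk} with $\zeta=v$ and
\eqref{T1} give
\[
\|\nabla v\|^2_{L^2(\Om)}\le\|v\|_{L^2(\partial\Om)}\le Cs^{1/4}.
\]
This proves the estimate with $\theta=1/(16p)$.
\end{proof}

In the rest of this section $u$ is a weak solution of \eqref{P} satisfying
\eqref{f}.

\begin{proposition}[The potential is not small on $\Sigma$]\label{large}
There are $c>0$ and $\gamma>1$, depending only on the a priori data, such that
\eqref{g} implies $\eta(m)\le E$ and, for one choice of the sign,
\begin{equation}\label{meas}
|\{x\in\Sigma:\pm u(x)\ge\eta(m)\}|\ge\tfrac12\eta(m)^{2n}.
\end{equation}
\end{proposition}

\begin{proof}
Pick $z\in\G_{2,2r_0}$ with $|g(z)|\ge m/2$. By \eqref{g}, there is
$r=m^{1/\alpha}/C\le r_0$ such that $g$ has constant sign and $|g|\ge m/4$ on
$\partial\Om\cap B_r(z)$. Taking $\zeta=(r-|x-z|)^+$ in \eqref{weak}, we get
$mr^n\le Cr^{n/2}\|\nabla u\|_{L^2(\Om)}$. Hence
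\[
m^{1+n/(2\alpha)}\le C\|\nabla u\|_{L^2(\Om)}.
\]
Write $\eta=\eta(m)$. If \eqref{meas} fails for both signs, then $|u|<\eta$ on
$\Sigma$ outside a set of measure $\eta^{2n}$. H\"older's inequality and
\eqref{T2} give $\|u\|_{L^2(\Sigma)}\le C\eta$, whence also
$\|f(u)\|_{L^2(\Sigma)}\le C\eta$. In view of \eqref{bound},
Proposition~\ref{cauchy} applies to $u/C$ at the point $z_1$, and yields
\[
\|\nabla u\|_{L^2(\Om)}\le C|\log\eta|^{-\theta}=C(m/c)^{\gamma\theta}.
\]
Here $C$ does not depend on $c$ or $\gamma$. The two estimates contradict each
other if $\gamma\theta=1+n/(2\alpha)$ and $c$ is large. Enlarging $c$ if
necessary, we also have $\eta(m)\le\eta(G)\le E$.
\end{proof}

We next show that $u$ does not skip values. In the next two results we work in
the chart of Lemma~\ref{chart}, write $u$ for $u\circ\Phi$, and set
$Q_r=T\times(0,r)$. Then $u=0$ on $\{y_1=0\}$, and \eqref{weak} becomes
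\begin{equation}\label{flat}
\int_K A\nabla u\cdot\nabla\zeta=\int_{K\cap\{y_n=0\}}Jf(u)\zeta
\end{equation}
for every $H^1$ function $\zeta$ with compact support in $K$ and zero trace on
$\{y_1=0\}$. Here $A$ and $J$ are measurable, $|A|+|J|\le C$ and
$A\xi\cdot\xi\ge|\xi|^2/C$.

\begin{lemma}[Energy of a boundary layer]\label{decay}
There is $\beta\in(0,1/2)$, depending only on the a priori data, such that
$\int_{Q_r}|\nabla u|^2\le Cr^\beta$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Fix $\chi=\chi(y')\in C_c^\infty((-2,2)^{n-1})$ with $0\le\chi\le1$ and
$\chi=1$ on $T$, and put
\[
e(r)=\int_{K\cap\{y_n<r\}}\chi|\nabla u|^2,\qquad u^*(y)=u(y',2r-y_n).
\]
Let $\zeta=\chi(u-u^*)$ for $y_n<r$ and $\zeta=0$ for $y_n\ge r$. This is
admissible in \eqref{flat}, because $u-u^*$ vanishes on $\{y_n=r\}$ and on
$\{y_1=0\}$. For $0\le y_n\le r$ we have
$|u-u^*|\le\int_0^{2r}|\partial_nu(y',t)|\,dt$. So the $L^2$ norm of $u-u^*$ is
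at most $C\sqrt r$, both on the face $\{y_n=0\}$ and in the layer $\{y_n<r\}$.
Also $\int_{K\cap\{y_n<r\}}\chi|\nabla u^*|^2=e(2r)-e(r)$. Therefore
\eqref{flat} and \eqref{bound} give
\[
e(r)\le C\,e(r)^{1/2}\big(e(2r)-e(r)\big)^{1/2}+C\sqrt r .
\]
By Young's inequality, $e(r)\le C_0\big(e(2r)-e(r)+\sqrt r\big)$, and we may
take $C_0\ge3$. Thus
\[
e(r)\le q\big(e(2r)+\sqrt r\big),\qquad q=\frac{C_0}{C_0+1}\in[\tfrac34,1).
\]
Since $q>2^{-1/2}$, iteration gives $e(2^{-j})\le Cq^j$. The lemma follows with
$\beta=\log_2(1/q)$.
\end{proof}

\begin{proposition}[No value is skipped]\label{gap}
Let $h:\R\to\R$ be $2L$-Lipschitz with $h(0)=0$. Then, for every $t\ne0$,
\begin{equation}\label{key}
h(t)^2\,|\{x\in\Sigma:u(x)/t\ge1\}|\le C\|h(u)\|_{L^2(\G_1)}^{\beta}.
\end{equation}
In particular, if the set on the left has positive measure, then $R(u)$
contains the closed interval with endpoints $0$ and $t$.
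\end{proposition}

\begin{proof}
Let $\sigma=\|h(u)\|_{L^2(\G_1)}$, so that $\sigma\le C$, and let
$P(t)=\int_0^t|h|$. The function $F=P(u)$ belongs to $W^{1,1}(Q_1)$, vanishes on
$\{y_1=0\}$, and has $|\nabla F|=|h(u)||\nabla u|$. Integrating first in the
direction $y_n$ and then in the direction $y_1$, we find, for $0<r\le1$,
\[
\int_T|F(y',0)|\,dy'\le\frac1r\int_{Q_r}|F|+\int_{Q_r}|\partial_nF|
\le\frac2r\int_{Q_r}|h(u)||\nabla u| .
\]
In $Q_r$ we have
$|h(u(y))|\le|h(u(y',0))|+2L\int_0^r|\partial_nu(y',s)|\,ds$, and hence
\[
\|h(u)\|_{L^2(Q_r)}\le C\sqrt r\,\sigma+2Lr\|\nabla u\|_{L^2(Q_r)}.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{decay},
\[
\int_\Sigma|P(u)|\le C\big(\sigma r^{-1/2}+r^\beta\big).
\]
Taking $r=\min\{\sigma,1\}$, or letting $r\to0$ if $\sigma=0$, we obtain
$\int_\Sigma|P(u)|\le C\sigma^\beta$. Since $h(0)=0$, the graph of $|h|$ between
$0$ and $t$ lies above a triangle of height $|h(t)|$ and base $|h(t)|/(2L)$.
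So $|P(u)|\ge|P(t)|\ge h(t)^2/(4L)$ wherever $u/t\ge1$, which proves
\eqref{key}.

For the last assertion take $h=L\dist(\cdot,R(u)\cup\{0\})$. Then $h(u)=0$
almost everywhere on $\G_1$, so \eqref{key} shows that $h$ vanishes at every
point between $0$ and $t$. As $R(u)$ is closed, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
By Propositions~\ref{large} and~\ref{gap}, $R(u)$ contains $[0,\eta(m)]$ or
$[-\eta(m),0]$.
\end{proof}

\section{A stability result}

\begin{proof}[Proof of Theorem \ref{teo2}]
Put $w=u_1-u_2$, $h=f_1-f_2$ and $\eta=\eta(m)$. Then $w$ satisfies \eqref{vk}
with
\[
k=g_1-g_2\ \text{ on }\G_2,\qquad
k=h(u_1)+\big(f_2(u_1)-f_2(u_2)\big)\ \text{ on }\G_1 .
\]
By \eqref{bound}, Proposition~\ref{cauchy} applies to $w/C$ at any point of
$\G_{2,2r_0}$, and gives
\begin{equation}\label{w}
\|w\|_{H^1(\Om)}\le C|\log\eps|^{-\theta}.
\end{equation}
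Since $h$ is $2L$-Lipschitz and $h(0)=0$, the function $\zeta=h(u_1)$ belongs to
$H^1_D$, and $\|\zeta\|_{H^1(\Om)}\le C$. Inserting it in \eqref{vk}, we get
\begin{align*}
\int_{\G_1}h(u_1)^2
&=\int_\Om\nabla w\cdot\nabla\zeta-\int_{\G_2}(g_1-g_2)\zeta
-\int_{\G_1}\big(f_2(u_1)-f_2(u_2)\big)\zeta\\
&\le C\big(\|w\|_{H^1(\Om)}+\eps\big)\le C|\log\eps|^{-\theta}.
\end{align*}

Apply Proposition~\ref{large} to $u_1$. Suppose that \eqref{meas} holds with the
plus sign, the other case being symmetric, and let
$V=(0,\frac34\eta)\subset[-E,E]$. For $t\in V$ we have $|h(t)|\le2L\eta$. So
\eqref{meas} and \eqref{key} give
\[
|h(t)|^{2n+2}\le C\eta^{2n}h(t)^2\le C\|h(u_1)\|_{L^2(\G_1)}^\beta
\le C|\log\eps|^{-\theta\beta/2}.
\]
This is the stability estimate, with $\vartheta=\theta\beta/(4n+4)$.

It remains to compare the ranges. By \eqref{w} and Chebyshev's inequality, the
set $\{x\in\Sigma:|w(x)|>\eta/4\}$ has measure less than $\frac12\eta^{2n}$ as
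soon as $\eps$ is smaller than a suitable $\eps_0$. By \eqref{meas}, both $u_1$
and $u_2$ are then at least $\frac34\eta$ on a subset of $\Sigma$ of positive
measure. Proposition~\ref{gap}, which makes no use of \eqref{g}, gives
$V\subset R(u_1)\cap R(u_2)$.
\end{proof}

\end{document}
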